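# Quasi-stationary distributions for the generalized Langevin and Nosé–Hoover processes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillin, Lu, Nectoux and Wu proved existence, uniqueness and exponential attractivity of the quasi-stationary distribution for the generalized Langevin and Nosé–Hoover processes, killed when the position leaves an arbitrary domain. We give a short self-contained proof of their theorems, in the same weighted spaces. Taking the acceleration as a coordinate removes the need for heat kernel bounds. For the Nosé–Hoover process, Liouville's formula replaces the most delicate Lyapunov estimate.

## 1. Setting and main results

### 1.1. Introduction

#### 1.1.1. Purpose of this work

A thermostated molecular system with potential energy $V$ can spend a long time in one region of position space. Its local equilibrium there is described by a quasi-stationary distribution. We consider two models, with positions and velocities in $\mathbf R^n$, $n=dN$. The first is the generalized Langevin process

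$$
\begin{cases}
dx_t=v_t\,dt,\\
dv_t=(\mathbf b(x_t)-\gamma v_t+\lambda z_t)\,dt+\sqrt{2\gamma}\,dB'_t,\\
dz_t=-(\alpha z_t+\lambda v_t)\,dt+\sqrt{2\alpha}\,dB_t,
\end{cases}\tag{1.1}
$$

where $\alpha,\lambda>0$, $\gamma\ge0$, $\mathbf b=-\nabla V+\boldsymbol\ell$, and $B,B'$ are independent Brownian motions. The second is the Nosé–Hoover process, for which $\gamma>0$:

$$
\begin{cases}
dx_t=v_t\,dt,\\
dv_t=-(\nabla V(x_t)+(\gamma+y_t)v_t)\,dt+\sqrt{2\gamma}\,dB_t,\\
dy_t=(|v_t|^2-n)\,dt.
\end{cases}\tag{1.2}
$$

Our purpose is to reprove the main theorem of Guillin, Lu, Nectoux and Wu [7, Theorem 1.4] and its three companions [7, Theorems 1.5, 1.7 and 1.11]. Section 2 contains the whole proof of the main theorem, including non-gradient forces. Sections 3 and 4 add what is needed for singular potentials and for (1.2).

#### 1.1.2. Contributions

The proof in [7] uses Gaussian density bounds [4] when $\gamma=0$, the spectral theorem of [8], and, for (1.2), Hörmander's theorem and Herzog's estimates [9]. We use none of these, and no lemma of [7]. There are two main simplifications.

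1. When $\gamma=0$, the force in (1.1) acts on a variable that carries no noise. But $t\mapsto\mathbf b(x_t)$ is locally Lipschitz, so the acceleration is a Brownian motion plus a locally bounded drift. One Girsanov transform then gives continuity and irreducibility for all the models.
2. The energy of (1.2) can grow while $y$ is very negative. In that region the flow expands volume at a rate close to $n|y|$, so a long stay is exponentially unlikely.

The killed semigroup is then compact, and the Krein–Rutman theorem finishes the proof.

#### 1.1.3. Related results

Comparison with integrated Brownian motion is classical when the noise acts on the velocity [14], and [7] uses it for $\gamma>0$. The short-time approximation in Proposition 2.2 is an argument from [3], also used in [7].

The abstract Proposition 2.4 is not new in substance. It follows the compactness method of Ferré, Rousset and Stoltz [6], with the domination ideas of Wu [15] and Villemonais [13]. We prove it in full.

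The weights are those of [7], which builds on [5, 9, 12]. Volume change under thermostated flows is classical [10]. We do not know of earlier uses of ideas 1 and 2 for this problem. For the kinetic Langevin process with rough coefficients, see [1, 2].

#### 1.1.4. Notation

Throughout, $\mathbf O_V\subset\mathbf R^n$ is a domain, that is, a nonempty connected open set. The potential $V:\mathbf O_V\to[1,\infty)$ has a locally Lipschitz gradient and compact sublevel sets. The state space is $\mathscr E=\mathbf O_V\times\mathbf R^m$, with $m=2n$ for (1.1) and $m=n+1$ for (1.2). The Hamiltonian is, respectively,

$$H=V+\tfrac12|v|^2+\tfrac12|z|^2\qquad\text{or}\qquad H=V+\tfrac12|v|^2+\tfrac12y^2 .$$

Limits and symbols $o(\cdot)$ on $\mathscr E$ refer to $H\to\infty$. The positive constants $c,C$ may change from line to line. In every case below, the generator satisfies $\mathcal LH\le CH$. Hence the equation defines a non-explosive strong Markov process $X$, whose semigroup satisfies $P_tH\le e^{Ct}H$.

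Fix **any** domain $\mathscr O\subset\mathbf O_V$ with $\mathbf O_V\setminus\overline{\mathscr O}\ne\emptyset$. Let $\mathscr D=\mathscr O\times\mathbf R^m$, let $\sigma$ be the exit time from $\mathscr D$, and set

$$Q_tf(\mathsf x)=\mathbf E_{\mathsf x}[f(X_t)\mathbf 1_{t<\sigma}].$$

A quasi-stationary distribution is a probability measure $\mu$ on $\mathscr D$ such that $\mathbf P_\mu[X_t\in\cdot\mid t<\sigma]=\mu$ for all $t$. We write $\mathcal B_w$ for the Banach space of Borel functions on $\mathscr D$ with $\|f\|_w=\sup|f|/w<\infty$.

All our weights have the form

$$\mathsf W=\exp(F^\delta),\qquad F=F_0-\inf F_0+1.\tag{1.3}$$

We shall check three conditions.

- **(A1)** For $t>0$, the maps $\mathsf x\mapsto P_t(\mathsf x,\cdot)$ on $\mathscr E$ and $\mathsf x\mapsto Q_t(\mathsf x,\cdot)$ on $\mathscr D$ are continuous in total variation.
- **(A2)** If $\mathsf x\in\mathscr D$ and $O\subset\mathscr D$ is open and nonempty, then $Q_t(\mathsf x,O)>0$ for all large $t$. Moreover, $Q_t1\not\equiv1$ for some $t$.
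- **(A3)** The weight $\mathsf W\ge1$ is continuous. For each $t\in(0,1]$, the function $P_t\mathsf W/\mathsf W$ is bounded, and $\mathsf W(X_t)/\mathsf W(\mathsf x)\to0$ in $\mathbf P_{\mathsf x}$-probability as $H(\mathsf x)\to\infty$.

### 1.2. Quasi-stationary distributions for the generalized Langevin process

#### 1.2.1. Locally Lipschitz drifts

**Assumption [poly].** Here $\mathbf O_V=\mathbf R^n$. For some $k>1$ and all large $|x|$,

$$c|x|^k\le V(x)\le C|x|^k,\qquad x\cdot\nabla V(x)\ge c|x|^k.$$

The field $\boldsymbol\ell$ is locally Lipschitz, with $|\boldsymbol\ell(x)|\le C(1+|x|^{(k-1)/2})$. If $\gamma=0$, then also $k\le2$ and $|\nabla V(x)|\le C|x|^{k-1}$ for large $|x|$.

Take $0<\beta<\min(1,k/2,k-1)$ if $\gamma>0$, and $\beta=k-1$ if $\gamma=0$. Let $L$ be a smooth vector field with $\|\mathrm{Jac}\,L\|\le\lambda/2$, equal to a positive multiple of $x|x|^{\beta-1}$ for $|x|\ge2$. Set

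$$F_0=\mathfrak hH+\mathfrak a\Psi,\qquad \Psi=L(x)\cdot v+\mathbf 1_{\gamma=0}\,v\cdot z.\tag{1.4}$$

**Theorem 1.1.** *Assume* **[poly]**. *Let $\delta\in((1-\beta)/k,1]$ and $0<\mathfrak h<1/\delta$, and let $\mathfrak a>0$ be small enough. Then $\sigma<\infty$ almost surely from every point of $\mathscr D$. For every $p\in(1,\infty)$, with $w=\mathsf W^{1/p}$, the following hold.*

*(i) There is exactly one quasi-stationary distribution $\mu$ with $\mu(w)<\infty$.*

*(ii) There is $\Lambda>0$ such that, for all $t\ge0$, the spectral radius of $Q_t$ on $\mathcal B_w$ is $e^{-\Lambda t}$ and $\mu Q_t=e^{-\Lambda t}\mu$. The measure $\mu$ charges every nonempty open subset of $\mathscr D$. There is a unique continuous $\varphi\in\mathcal B_w$ with $\varphi>0$, $\mu(\varphi)=1$ and $Q_t\varphi=e^{-\Lambda t}\varphi$ for all $t\geq 0$.*

*(iii) There are $C,M>0$ such that, for all $t>0$ and all probability measures $\nu$ on $\mathscr D$ with $\nu(w)<\infty$,*

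$$\sup_A\big|\mathbf P_\nu[X_t\in A\mid t<\sigma]-\mu(A)\big|\le Ce^{-Mt}\,\frac{\nu(w)}{\nu(\varphi)}.$$

#### 1.2.2. Singular interaction potentials

**Assumption [sing].** Here $d,N\ge2$, $\boldsymbol\ell=0$, $\mathbf O_V=\{x:x^i\ne x^j\text{ for }i\ne j\}$, and

$$V(x)=\frac{a_0}2|x|^2+\sum_{i<j}\Big(\frac{b_0}{|x^i-x^j|^{\kappa}}+\Phi(x^i-x^j)\Big)+V_{\mathbf p}(x),\qquad a_0,b_0,\kappa>0.$$

The functions $\Phi$ and $\nabla\Phi$ are bounded outside each neighborhood of $0$. As $u\to0$, one has $\Phi(u)=o(|u|^{-\kappa})$ and $\nabla\Phi(u)=o(|u|^{-\kappa-1})$. Finally, $V_{\mathbf p}$ and $\nabla V_{\mathbf p}$ are bounded.

This contains assumption [V sing1] of [7]. There $V_{\mathbf p}$ is tacitly compactly supported, since it is discarded in the estimates at high energy.

Let

$$G=\nabla\sum_{i<j}|x^i-x^j|,\qquad J=(R^6|z|^2+|v|^2+2V+R^2)^{1/2}.$$

Set $F_0=\mathfrak hH+\mathfrak a\Psi$, where now

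$$\Psi=\begin{cases}x\cdot v-v\cdot G&\text{if }\gamma>0,\\ R\,x\cdot v+R^2\,v\cdot z-J\,v\cdot G&\text{if }\gamma=0.\end{cases}\tag{1.5}$$

**Theorem 1.2.** *Assume* **[sing]**. *Let $\delta\in(0,1]$ and $0<\mathfrak h<1/\delta$. Take $R$ large enough, and then $\mathfrak a>0$ small enough. Then all the conclusions of Theorem 1.1 hold.*

### 1.3. Quasi-stationary distribution for the Nosé–Hoover process

**Assumption [NH].** The potential $V$ is $\mathcal C^2$. For some $\zeta\in(1,2)$ and $\delta\in(1/2,1]$,

$$\frac{|\mathrm{Hess}\,V|}{|\nabla V|^{\zeta}}\to0\quad\text{and}\quad\frac{|\nabla V|^{2-\zeta}}{V^{1-\delta}}\to\infty\qquad\text{as }V\to\infty.$$

Let $g=\chi(V)\nabla V/|\nabla V|^\zeta$. Here $\chi$ is a smooth $[0,1]$-valued cutoff, equal to $1$ near $+\infty$, such that $|\nabla V|\ge1$ on the support of $\chi(V)$. With $y^\pm=\max(\pm y,0)$, set

$$F_0=\mathfrak hH+\tfrac{\mathfrak d}2(y^-)^2+\varepsilon\big(v\cdot g(x)-(y^+)^2\big)+\Xi,\tag{1.6}$$

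where $\Xi$ is any continuous function on $\mathscr E$ with $|\Xi|\le C(1+\sqrt{y^-})$. One may take $\Xi=0$.

**Theorem 1.3.** *Assume* **[NH]**. *Let $\mathfrak h,\mathfrak d>0$ satisfy $\mathfrak h+\mathfrak d<1/2$, and let $\varepsilon>0$ be small enough. Then all the conclusions of Theorem 1.1 hold for (1.2).*

**Comments on Theorem 1.3.** The weight of [7, Section 4.2] has the form (1.6). In the notation used there, $\mathfrak h=\mathfrak h_*$, $\mathfrak d=\delta_*$ and $\varepsilon=\epsilon_\Phi$, with $\mathfrak h_*+\delta_*<0.43$. The cutoffs in front of $y^2$ change $F_0$ by a bounded function. Herzog's two remaining correctors are supported in $\{y\le C,\ |v|^2\le C(1+|y|)\}$, where they are $O(|v|)$ and $O(\log(2+|y|))$ respectively. They can therefore be included in $\Xi$.

## 2. Generalized Langevin process: proof of Theorem 1.1

### 2.1. On conditions (A1) and (A2)

This subsection only uses that $\mathbf b$ is locally Lipschitz on $\mathbf O_V$ and that $X$ does not explode. We first write the equation in the form

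$$d\xi_t=\mathbf f(\xi_t,u_t)\,dt,\qquad du_t=\Sigma\,(\theta_t\,dt+d\mathbf B_t).\tag{2.1}$$

Here $\Sigma$ is a constant invertible matrix and $\mathbf B$ is a Brownian motion. The drift $\theta$ is progressively measurable. For each compact subset of $\mathscr E$, it is bounded by a deterministic constant as long as $X$ stays in that set.

If $\gamma>0$, take $\xi=x$ and $u=(v,z)$.

If $\gamma=0$, replace $z$ by the acceleration $a=\mathbf b(x)+\lambda z$. This change of coordinates is a homeomorphism of $\mathscr E$ preserving $\mathscr D$, so it does not affect **(A1)** or **(A2)**. Since $x_t$ is $\mathcal C^1$, the path $t\mapsto\mathbf b(x_t)$ is locally Lipschitz. Therefore

$$dx_t=v_t\,dt,\qquad dv_t=a_t\,dt,\qquad da_t=\Big(\frac{d}{dt}\mathbf b(x_t)-\lambda\alpha z_t-\lambda^2v_t\Big)dt+\lambda\sqrt{2\alpha}\,dB_t.$$

We define the derivative componentwise as the upper limit of left difference quotients. It is then progressively measurable, and bounded by $|v_t|$ times a local Lipschitz constant of $\mathbf b$. This is (2.1) with $\xi=(x,v)$ and $u=a$.

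Call the solution of (2.1) with $\theta=0$ the *free process*, and let $P^0_s$ be its kernel. At time $s>0$, the free process is a linear function of its starting point plus a fixed nondegenerate Gaussian vector. Hence $\mathsf x\mapsto P_s^0(\mathsf x,\cdot)$ is continuous in total variation.

**Lemma 2.1.** *Let $\mathscr U$ be open and relatively compact in $\mathscr E$, and let $\tau$ be the exit time of $X$ from $\mathscr U$. Suppose that $|\theta|\le K$ before $\tau$. For $\mathsf x\in\mathscr U$ and $t>0$, there are a probability $\tilde{\mathbf P}$ equivalent to $\mathbf P_{\mathsf x}$ and a process $Y$ such that $Y$ is the free process under $\tilde{\mathbf P}$ on $[0,t]$, $Y=X$ on $[0,t\wedge\tau]$, and*

$$\tilde{\mathbf E}\big[(d\mathbf P_{\mathsf x}/d\tilde{\mathbf P})^q\big]\le e^{q(q-1)K^2t/2}\qquad(q\ge1).$$

*Proof.* By Girsanov's theorem, $\tilde{\mathbf B}=\mathbf B+\int_0^{\cdot\wedge t\wedge\tau}\theta_s\,ds$ is a Brownian motion under the probability $\tilde{\mathbf P}$ for which

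$$\frac{d\mathbf P_{\mathsf x}}{d\tilde{\mathbf P}}=\exp\Big(\int_0^{t\wedge\tau}\theta_s\cdot d\tilde{\mathbf B}_s-\frac12\int_0^{t\wedge\tau}|\theta_s|^2ds\Big).$$

Let $Y$ be the free process driven by $\tilde{\mathbf B}$. The $q$-th power of the density is at most $e^{q(q-1)K^2t/2}$ times an exponential martingale, which gives the bound. ∎

**Proposition 2.2.** *Conditions* **(A1)** *and* **(A2)** *hold for (1.1).*

*Proof.* Let $\mathscr U$ be a ball with closure in $\mathscr D$, and let $|f|\le1$ vanish outside $\mathscr D$. On $\{\tau>s\}$ we have $f(X_s)\mathbf 1_{s<\sigma}=f(Y_s)$. Lemma 2.1 with $q=2$ thus gives

$$|Q_sf(\mathsf x)-P_s^0f(\mathsf x)|\le(e^{K^2s}-1)^{1/2}+2\tilde{\mathbf P}[\tau\le s].$$

The last probability concerns only the free process. As $s\to0$, it tends to $0$ uniformly for $\mathsf x$ in compact subsets of $\mathscr U$. So $Q_t=Q_sQ_{t-s}$ is a locally uniform limit, in total variation, of the continuous kernels $P_s^0Q_{t-s}$. The same argument with $\mathscr O=\mathbf O_V$ applies to $P_t$. This proves **(A1)**.

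Next let $\mathsf x,\mathsf x'\in\mathscr D$ and $t>0$. There is a smooth curve $\pi:[0,t]\to\mathscr O$ with any prescribed values of $(\pi,\dot\pi,\ddot\pi)$ at both ends. Indeed, start from a curve that is constant near its ends, and add quadratic polynomials cut off to very short time intervals.

Use $(\pi,\dot\pi,\ddot\pi)$ if $\gamma=0$, and $(\pi,\dot\pi)$ together with an affine $z$-component if $\gamma>0$. In both cases we obtain a path from $\mathsf x$ to $\mathsf x'$ in $\mathscr D$ that solves the free equation for a continuous driving path.

Let $\mathscr U$ be a neighborhood of this path, relatively compact in $\mathscr D$. The free process depends continuously on its driving path, and Wiener measure has full support. Hence $\tilde{\mathbf P}[\tau>t,\ Y_t\in O]>0$ for every neighborhood $O$ of $\mathsf x'$. By equivalence, $Q_t(\mathsf x,O)>0$.

With $\mathbf O_V$ in place of $\mathscr O$, this also shows that $x_t\in\mathbf O_V\setminus\overline{\mathscr O}$ with positive probability. Thus **(A2)** holds. ∎

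### 2.2. On condition (A3)

Set $\Gamma(f)=\gamma|\nabla_vf|^2+\alpha|\nabla_zf|^2$ and $D=\Gamma(H)=\gamma|v|^2+\alpha|z|^2$. Then

$$\mathcal LH=n(\gamma+\alpha)-D+\boldsymbol\ell\cdot v.$$

**Lemma 2.3.** *Let $\delta\in(0,1]$, and let $\Psi$ be $\mathcal C^1$ in $x$ and $\mathcal C^2$ in $(v,z)$. Suppose that a continuous function $S\ge1$ satisfies $H^{1-\delta}+|\boldsymbol\ell\cdot v|=o(S)$ and*

$$|\Psi|\le CH,\qquad\Gamma(\Psi)\le CS,\qquad\mathcal L\Psi\le-cS+C(1+D).\tag{2.2}$$

*Then* **(A3)** *holds with $F_0=\mathfrak hH+\mathfrak a\Psi$, for $0<\mathfrak h<1/\delta$ and all small enough $\mathfrak a>0$.*

*Proof.* For small $\mathfrak a$ we have $cH\le F\le CH$. Fix $\mathfrak h'\in(\delta\mathfrak h^2,\mathfrak h)$. Then $\delta\Gamma(F)\le\mathfrak h'D+C\mathfrak a^2S$, so

$$\mathcal LF+\delta\Gamma(F)\le o(S)-(\mathfrak h-\mathfrak h'-C\mathfrak a)D-(c\mathfrak a-C\mathfrak a^2)S.$$

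Since $F\ge1$, for small $\mathfrak a$ we get

$$\mathcal L\mathsf W/\mathsf W\le\delta F^{\delta-1}\big(\mathcal LF+\delta\Gamma(F)\big)\to-\infty.$$

Thus $\mathcal L\mathsf W\le-K\mathsf W+C_K$ for every $K>0$. Itô's formula and Fatou's lemma give $P_t\mathsf W\le e^{-Kt}\mathsf W+C_K/K$. So $P_t\mathsf W/\mathsf W$ is bounded and tends to $0$. ∎

Assume now **[poly]**. We apply the lemma to (1.4), with

$$S=1+|x|^{k-1+\beta}+|v|^2+|z|^2.$$

In both cases $0<\beta\le\min(1,k/2,k-1)$. Consequently:

- $S\ge cH^{(k-1+\beta)/k}$, so $H^{1-\delta}=o(S)$;
- $|L|^2\le C\min(S,H)$, so $|\Psi|\le CH$ and $\Gamma(\Psi)\le CS$;
- $|\boldsymbol\ell|=o(\sqrt S)$, so $|\boldsymbol\ell|\,(|v|+|L|)=o(S)$.

Write $\mathcal R$ for any term that, for every $\epsilon>0$, is at most $\epsilon S+C_\epsilon(1+D)$. By Young's inequality, this includes every term $O(\sqrt{S(1+D)})$. Then

$$\mathcal L(L\cdot v)=v\cdot(\mathrm{Jac}\,L)v+L\cdot(\mathbf b-\gamma v+\lambda z)\le\tfrac\lambda2|v|^2-c|x|^{k-1+\beta}+\mathcal R.$$

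If $\gamma>0$, then $|v|^2+|z|^2\le CD$, and (2.2) follows. If $\gamma=0$, then $|\mathbf b|\le C\sqrt S$, so

$$\mathcal L(v\cdot z)=-\lambda|v|^2+z\cdot(\mathbf b+\lambda z-\alpha v)\le-\lambda|v|^2+\mathcal R.$$

Adding the two estimates gives (2.2) again. Hence **(A3)** holds.

### 2.3. End of the proof

We use the Krein–Rutman theorem [11] in the following form. Let $T$ be a compact positive operator on a Banach lattice, with spectral radius $\varrho>0$. Then $T\varphi=\varrho\varphi$ and $\mu T=\varrho\mu$ for some nonzero $\varphi\ge0$ and some nonzero positive bounded functional $\mu$.

**Proposition 2.4.** *Conditions* **(A1)**, **(A2)** *and* **(A3)** *imply all the conclusions of Theorem 1.1.*

*Proof.* **Step 1: compactness.** Fix $t\in(0,1]$. By **(A3)**, the ratio $w(X_t)/w(\mathsf x)$ is bounded in $L^p$ and tends to $0$ in probability. So $P_tw/w$ is bounded and tends to $0$.

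Also, $P_t(w\mathbf 1_{w>R})\le R^{1-p}P_t\mathsf W\to0$ locally uniformly as $R\to\infty$. Together with **(A1)**, this shows that $\{P_tf:|f|\le w\}$ is equicontinuous on $\mathscr E$, and that $\{Q_tf:|f|\le w\}$ is equicontinuous on $\mathscr D$.

Let $f_j$ be bounded in $\mathcal B_w$ and tend to $0$ pointwise, and extend it by $0$ outside $\mathscr D$. Then $P_t|f_j|\to0$ pointwise, hence uniformly on compact subsets of $\mathscr E$. Since $|Q_tf_j|\le P_t|f_j|\le CP_tw=o(w)$, we obtain

$$\|Q_tf_j\|_w\to0.\tag{2.3}$$

This domination by $P_t$ is the reason why $\partial\mathscr O$ needs no regularity.

By the Arzelà–Ascoli theorem, the image under $Q_t$ of a bounded sequence has a pointwise convergent subsequence. By (2.3), a second application of $Q_t$ makes it converge in norm. Hence every $Q_t$, $t>0$, is compact on $\mathcal B_w$, and its range consists of continuous functions.

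**Step 2: eigenvectors.** Let $T=Q_1$, with spectral radius $\varrho$, and let $\mathscr K\subset\mathscr D$ be a closed ball. By **(A2)**, continuity and compactness, $\sum_{j=1}^{j_0}T^j\mathbf 1_{\mathscr K}\ge c\mathbf 1_{\mathscr K}$ for some $j_0$. Thus $\sum_{j=1}^{j_0}T^j$ has positive spectral radius, and so $\varrho>0$.

Let $\varphi$ and $\mu$ be given by the Krein–Rutman theorem. By (2.3), the functional $\mu=\varrho^{-1}\mu T$ is continuous under bounded pointwise convergence in $\mathcal B_w$. It is therefore a measure, with $\mu(w)<\infty$.

The function $\varphi$ is continuous, and it is positive by **(A2)**. If $O$ is open and nonempty, then $\sum_jT^j\mathbf 1_O>0$ everywhere, while $\mu(T^j\mathbf 1_O)=\varrho^j\mu(O)$. Hence $\mu(O)>0$. We normalize so that $\mu(1)=\mu(\varphi)=1$.

**Step 3: spectral gap.** Suppose that $Tf=\omega f$, where $f\ne0$ is complex-valued and $|\omega|=\varrho$. The continuous function $T|f|-\varrho|f|$ is nonnegative and has $\mu$-integral zero, so it vanishes. Thus $|f|>0$ by **(A2)**, and $|T^jf|=T^j|f|$ for all $j$.

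It follows that $f/|f|$ is constant almost everywhere for each measure $T^j(\mathsf x,\cdot)$. For large $j$, this measure charges any two given nonempty open sets. So the continuous function $f/|f|$ is constant, and $\mu(f)\ne0$.

The compact operator $T|_{\ker\mu}$ therefore has no eigenvalue of modulus $\varrho$, and its spectral radius is less than $\varrho$. Applying this to $f-\mu(f)\varphi$, we find $M>0$ such that

$$\|\varrho^{-j}T^jf-\mu(f)\varphi\|_w\le Ce^{-Mj}\|f\|_w\qquad(f\in\mathcal B_w).\tag{2.4}$$

**Step 4: continuous time.** Since $Q_t$ commutes with $T$, (2.4) gives $Q_t\varphi=e(t)\varphi$ and $\mu Q_t=e(t)\mu$, where $e(t)=\mu(Q_t\varphi)$. The function $e(t)=\mu(Q_t1)$ is multiplicative and nonincreasing, and $e(1)=\varrho$. Hence $e(t)=e^{-\Lambda t}$ with $\Lambda\ge0$.

If $\Lambda=0$, then $Q_t1=1$ $\mu$-almost everywhere, hence everywhere by continuity. This contradicts **(A2)**, so $\Lambda>0$.

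For $t>0$, the Krein–Rutman theorem gives a nonnegative continuous eigenfunction of $Q_t$ associated with its spectral radius. Integrating against $\mu$ shows that this radius is $e^{-\Lambda t}$. Uniqueness of $\varphi$ follows from (2.4). This proves (ii), and $\mu$ is quasi-stationary.

Write $t=j+s$ with $s\in[0,1)$, and apply (2.4) to $Q_sf$, where $|f|\le1$. We get

$$\big|e^{\Lambda t}\nu(Q_tf)-\nu(\varphi)\mu(f)\big|\le\epsilon_t:=Ce^{-Mt}\nu(w).$$

If $\epsilon_t\le\nu(\varphi)/2$, the choices $f=1$ and $f=\mathbf 1_A-\mu(A)$ bound the left side of (iii) by $2\epsilon_t/\nu(\varphi)$. Otherwise this bound is trivial. So (iii) holds, and it implies the uniqueness in (i). Finally, $\mathbf P_{\mathsf x}[\sigma>t]\le Ce^{-\Lambda t}w(\mathsf x)\to0$. ∎

The proof of Theorem 1.1 is complete.

## 3. Generalized Langevin process with singular potentials: proof of Theorem 1.2

Propositions 2.2 and 2.4 apply unchanged. By Lemma 2.3, it remains to prove (2.2) for (1.5) with $S=H$.

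### 3.1. Preliminary computations

Set $U=\sum_{i<j}|x^i-x^j|^{-\kappa-1}$ and $U_1=U^{\kappa/(\kappa+1)}$. Assumption **[sing]** gives

$$
\begin{gathered}
c|x|^2\le V\le C(1+|x|^2+U_1),\qquad |\nabla V|\le C(1+|x|+U),\\
-x\cdot\nabla V\le-a_0|x|^2+C(1+|x|+U_1).
\end{gathered}\tag{3.1}
$$

The field $G$ is bounded. It is the gradient of a convex function, so $v\cdot(\mathrm{Jac}\,G)v\ge0$.

We also need an inequality of Lu and Mattingly [12]. Put $e_{ij}=(x^i-x^j)/|x^i-x^j|$, so that $G^i=\sum_{j\ne i}e_{ij}$. Since $u\mapsto u/|u|$ is monotone,

$$e_{ij}\cdot(G^i-G^j)=2+\sum_{l\ne i,j}e_{ij}\cdot(e_{il}-e_{jl})\ge2.$$

The pair $(i,j)$ contributes

$$\big(-\kappa b_0|x^i-x^j|^{-\kappa-1}e_{ij}+\nabla\Phi(x^i-x^j)\big)\cdot(G^i-G^j)$$

to $G\cdot\nabla V$. Hence $G\cdot\nabla V\le-cU+C(1+|x|)$, and

$$-\mathcal L(v\cdot G)\le-cU+C(1+|x|+\sqrt D).\tag{3.2}$$

### 3.2. The case when $\gamma>0$

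Clearly $|\Psi|+\Gamma(\Psi)\le CH$. By (3.1) and (3.2),

$$\mathcal L\Psi\le-a_0|x|^2-cU+CU_1+C\sqrt{H(1+D)}.$$

We have $U_1\le\epsilon U+C_\epsilon$ and $H\le C(1+D+|x|^2+U)$. So (2.2) follows.

### 3.3. The case when $\gamma=0$

Let $R\ge1$. The constants $c,C$ below do not depend on $R$, and $\mathcal R$ denotes any term bounded by $C_R\sqrt H\,(1+|z|)$. We have

$$\sqrt{2H}\le J\le\sqrt{2H}+R^3|z|+R,\qquad J\ge\tfrac12(R^3|z|+1),\qquad|\nabla_zJ|\le R^3.$$

In particular, $|\Psi|+\Gamma(\Psi)\le C_RH$. Next,

$$\mathcal L(J^2)=2\lambda(1-R^6)\,v\cdot z+2\alpha R^6(n-|z|^2),$$

so that

$$|\mathcal LJ|=\frac{|\mathcal L(J^2)-2\Gamma(J)|}{2J}\le C_R(1+|z|).$$

Since $v\cdot G$ does not depend on $z$, we have $\mathcal L(J\,v\cdot G)=J\mathcal L(v\cdot G)+(v\cdot G)\mathcal LJ$. Then (3.1) and (3.2) give

$$
\begin{aligned}
\mathcal L(x\cdot v)&\le|v|^2-a_0|x|^2+CU_1+\mathcal R,\\
\mathcal L(v\cdot z)&\le-\lambda|v|^2+C|z|U+\mathcal R,\\
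-\mathcal L(J\,v\cdot G)&\le-c(R^3|z|+1)U+CH+\mathcal R.
\end{aligned}
$$

Multiply the first line by $R$ and the second by $R^2$, and add all three. For large $R$, the term $-cR^3|z|U$ absorbs $CR^2|z|U$. Using $H\le C(1+|x|^2+|v|^2+|z|^2+U_1)$ and enlarging $R$, we get

$$\mathcal L\Psi\le-H+C_RU_1-cU+\mathcal R\le-\tfrac12H+C_R(1+D).$$

This is (2.2), and Theorem 1.2 is proved. ∎

## 4. The Nosé–Hoover process: proof of Theorem 1.3

By Proposition 2.4, it is enough to check the three conditions.

### 4.1. On conditions (A1) and (A2)

Equation (1.2) has the form (2.1) with $\xi=(x,y)$ and $u=v$, so Lemma 2.1 applies.

**Lemma 4.1.** *For $s>0$, the free kernel $P_s^0(\mathsf x,\cdot)$ has a density bounded by $Cs^{-2n-2}$, uniformly in $\mathsf x$. It is continuous in $\mathsf x$ for the total variation norm.*

*Proof.* Put $I_s=\int_0^sB$, $I'_s=\int_0^s|B|^2$ and $\varsigma=\sqrt{2\gamma}$. The free process at time $s$ is

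$$\big(x+sv+\varsigma I_s,\quad v+\varsigma B_s,\quad y+s(|v|^2-n)+2\varsigma\,v\cdot I_s+\varsigma^2I'_s\big).$$

This is the image of $(I_s,B_s,I'_s)$ under an affine map that is continuous in $\mathsf x$ and has constant nonzero determinant. Affine changes of variables act continuously on $L^1$. By Brownian scaling, it thus suffices to show that $(I_1,B_1,I'_1)$ has a bounded density.

Choose $e_1,e_2\in\mathcal C_c^\infty((0,1),\mathbf R^n)$ with zero integrals and with derivatives orthonormal in $L^2$. Write $B=\eta_1e_1+\eta_2e_2+\hat B$, where $\eta_i=\int\dot e_i\cdot dB$. Then $\eta$ is a standard Gaussian vector independent of $\hat B$.

The pair $(I_1,B_1)$ is a function of $\hat B$ and has a bounded Gaussian density. Given $\hat B$, the variable $I'_1$ equals $\mathsf q(\eta-\eta^*)$ plus a constant, for some $\eta^*\in\mathbf R^2$ and a fixed positive definite quadratic form $\mathsf q$. The area of $\{\mathsf q\le u\}$ is proportional to $u$. So the conditional density of $I'_1$ is bounded by a deterministic constant. ∎

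The proof of Proposition 2.2 now gives **(A1)**. It also gives **(A2)**, provided that for large $t$ we can join two given points $(x,v,y)$ and $(x',v',y')$ of $\mathscr D$. This requires a smooth curve $\pi:[0,t]\to\mathscr O$ with the prescribed end positions and velocities, such that

$$\int_0^t|\dot\pi|^2=y'-y+nt.$$

Take a curve on $[0,2]$ with the right end data that is constant near time $1$. Insert there a pause of length $t-2$, during which the curve oscillates in a small ball. By tuning frequency and amplitude, we can make $\int|\dot\pi|^2$ equal to any value above that of the original curve. For large $t$, this includes $y'-y+nt$.

### 4.2. On condition (A3)

Fix $t\in(0,1]$. Constants may depend on $t$, but not on the starting point $\mathsf x=(x_0,v_0,y_0)$. Put

$$r=y_0^-,\qquad S=(1+|y|)(1+|v|^2)+|\nabla V|^{2-\zeta},\qquad\mathcal S=\int_0^tS(X_s)\,ds.$$

By **[NH]** and $\delta>1/2$, we have $H^{1-\delta}=o(S)$. Moreover,

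$$y_s^-\le r+n\quad(s\le t),\qquad\mathcal S\ge tr/2.\tag{4.1}$$

The first bound holds because $\dot y\ge-n$. For the second, either $y_s\le-r/2$ on all of $[0,t]$, or $\int_0^t|v|^2\ge r/2$.

The next lemma is the volume argument announced in the introduction.

**Lemma 4.2.** *For all $K>0$ and $b\in(0,1)$, one has $\mathbf P_{\mathsf x}[\mathcal S\le Kr]\le Ce^{-bnrt}$.*

*Proof.* We may assume that $r$ is large. Fix $\epsilon\in(0,1/2)$ and $q>1$ with $(1-2\epsilon)/q>b$.

**Step 1: reduction to a set of bounded volume.** We work on the event $\{\mathcal S\le Kr\}$. Since $|\frac d{ds}y_s^2|\le2nS$, we have $|y_s+r|\le K_1:=2nK$ on $[0,t]$. Then $\int_0^t|v|^2=y_t+r+nt\le C$, so $|x_s-x_0|\le C$.

Outside a set of times of measure at most $\epsilon t/2$, we have $S(X_s)\le2Kr/(\epsilon t)$. At these times $X_s$ belongs to

$$A=\big\{(x,v,y)\in\mathscr E:\ |x-x_0|+|v|+|y+r|\le C_1,\ \ |\nabla V(x)|^{2-\zeta}\le C_1r\big\}.$$

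The constant $C_1$ does not depend on $\mathsf x$, so $A$ has uniformly bounded volume. Define

$$f_s(\mathsf y)=\mathbf P_{\mathsf y}\big[X_s\in A,\ \ y_u\le K_1-r\text{ for all }u\le s\big].$$

On our event, at least a quarter of the pairs $(s_1,s_2)\in[0,\epsilon t]\times[(1-\epsilon)t,t]$ satisfy $X_{s_1},X_{s_2}\in A$. Fubini's theorem and the Markov property give

$$\mathbf P_{\mathsf x}[\mathcal S\le Kr]\le4\sup\big\{f_s(\mathsf y):\mathsf y\in A,\ (1-2\epsilon)t\le s\le t\big\}.\tag{4.2}$$

**Step 2: Liouville's formula.** For a fixed Brownian path, $(x,\,v-\sqrt{2\gamma}B,\,y)$ solves an ordinary differential equation. Its vector field is $\mathcal C^1$ in space, with divergence $-n(\gamma+y)$. The map $\mathsf y\mapsto X_s$ is therefore injective on its domain, with Jacobian $\exp(-n\int_0^s(\gamma+y_u)\,du)$.

On the event defining $f_s$, this Jacobian is at least $e^{n(r-K_1-\gamma)s}$. Changing variables and taking expectations, we obtain

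$$\int_{\mathscr E}f_s(\mathsf y)\,d\mathsf y\le Ce^{-nrs}\qquad(0\le s\le t).\tag{4.3}$$

**Step 3: a pointwise bound.** By **[NH]**, the function $\phi=(1+|\nabla V|^2)^{(1-\zeta)/2}$ has bounded gradient and tends to $0$ at $\partial\mathbf O_V$. Extended by $0$, it is Lipschitz on $\mathbf R^n$. On $A$ it is at least $cr^{-(\zeta-1)/(2-\zeta)}$.

So we can fix $j\ge2$ with the following property. For large $r$, the closed ball $\overline{\mathscr U}$ of radius $\rho=r^{-j}$ around any $\mathsf y\in A$ lies in $\mathscr E$, and the drift in (2.1) satisfies $|\theta|\le1/\rho$ there.

Apply Lemma 2.1 in $\mathscr U$, up to time $h=\rho^3$. Every moment of the density is bounded uniformly in $r$, because $h/\rho^2\le1$. In $\mathscr U$, the coordinates $x$ and $y$ move at bounded speed. An exit by time $h$ therefore requires $\sqrt{2\gamma}\sup_{[0,h]}|\tilde{\mathbf B}|\ge\rho/2$, and so

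$$\tilde{\mathbf P}[\tau\le h]\le Ce^{-c/\rho}\le Ce^{-cr^2}.$$

Extend $f_{s-h}$ by $0$ outside $\mathscr E$. Using $f_s\le P_hf_{s-h}$, Hölder's inequality, Lemma 4.1 and (4.3), we get

$$
\begin{aligned}
f_s(\mathsf y)&\le C\big(P_h^0f_{s-h}(\mathsf y)+\tilde{\mathbf P}[\tau\le h]\big)^{1/q}\\
&\le C\big(h^{-2n-2}e^{-nr(s-h)}+e^{-cr^2}\big)^{1/q}.
\end{aligned}
$$

Here $h^{-1}$ is a power of $r$, $rh\le1$, and $s/q\ge(1-2\epsilon)t/q>bt$. The lemma follows from (4.2). ∎

**Proposition 4.3.** *The weight of Theorem 1.3 satisfies* **(A3)**.

*Proof.* For small $\varepsilon$ we have $cH\le F\le CH$. Set $F_1=F_0-\Xi$ and $\Gamma(f)=\gamma|\nabla_vf|^2$.

**Step 1: the drift.** By **[NH]**, we have $|g|\le1$, the matrix $\mathrm{Jac}\,g$ is bounded, and $g\cdot\nabla V\ge|\nabla V|^{2-\zeta}-C$. Hence

$$
\begin{aligned}
\mathcal LH&=\gamma n-\gamma|v|^2-ny,\\
\mathcal L\big(\tfrac{\mathfrak d}2(y^-)^2-\varepsilon(y^+)^2\big)&=-(\mathfrak dy^-+2\varepsilon y^+)(|v|^2-n),\\
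\mathcal L(v\cdot g)&\le(C+|y|)(1+|v|^2)-|\nabla V|^{2-\zeta}.
\end{aligned}
$$

Since $\nabla_vF_1=\mathfrak hv+\varepsilon g$, it follows that

$$
\begin{aligned}
\mathcal LF_1+2\Gamma(F_1)\le{}&C-\big(\gamma\mathfrak h(1-2\mathfrak h)-C\varepsilon\big)|v|^2-\big((\mathfrak d-\varepsilon)y^-+\varepsilon y^+\big)|v|^2\\
&-\varepsilon|\nabla V|^{2-\zeta}-(\mathfrak hn-C\varepsilon)y^++\big((\mathfrak h+\mathfrak d)n+\varepsilon\big)y^-.
\end{aligned}
$$

Fix $b\in(2\mathfrak h+2\mathfrak d,1)$. For small $\varepsilon$, the right side is at most $C_0-c_0S+\frac12bny^-$, for some $c_0,C_0>0$. By Itô's formula, $\mathbf E_{\mathsf x}e^{\mathcal N}\le1$, where

$$\mathcal N=2F_1(X_t)-2F_1(\mathsf x)+2c_0\mathcal S-bn\int_0^ty_s^-\,ds-2C_0t.$$

**Step 2: an exponential moment.** Let $Z=F(X_t)-F(\mathsf x)+c_0\mathcal S/4$. By (4.1),

$$|\Xi(X_t)|+|\Xi(\mathsf x)|\le C(1+\sqrt r)\le C+c_0\mathcal S/4.$$

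Using (4.1) once more, we find

$$2Z\le\mathcal N+(bnrt-c_0\mathcal S)+C.$$

Split according to whether $\mathcal S\le nr/c_0$ or not. Lemma 4.2 then gives $\mathbf E_{\mathsf x}e^{bnrt-c_0\mathcal S}\le C$. By the Cauchy–Schwarz inequality, $\mathbf E_{\mathsf x}e^Z\le C$.

**Step 3: conclusion.** Put $\eta=\delta F(\mathsf x)^{\delta-1}\le1$. Concavity of $u\mapsto u^\delta$ gives

$$\log\frac{\mathsf W(X_t)}{\mathsf W(\mathsf x)}\le\eta\big(F(X_t)-F(\mathsf x)\big)\le Z^+-\frac{c_0}4\,\eta\,\mathcal S.\tag{4.4}$$

In particular, $P_t\mathsf W\le C\mathsf W$.

Fix $\epsilon\in(0,1)$, and let $\tau'$ be the first time at which $H(X_s)\le\epsilon H(\mathsf x)$. On $\{\tau'>t\}$, the quantity $\eta\mathcal S$ tends to infinity uniformly as $H(\mathsf x)\to\infty$, because $H^{1-\delta}=o(S)$. Since the laws of $Z^+$ are tight, the left side of (4.4) tends to $-\infty$ in probability on this event.

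On the other hand, the strong Markov property gives $\mathbf E_{\mathsf x}[H(X_t);\tau'\le t]\le C\epsilon H(\mathsf x)$. So on $\{\tau'\le t\}$, outside an event of probability at most $C\epsilon$, we have $F(X_t)\le F(\mathsf x)/2$. There the left side of (4.4) is at most $-(1-2^{-\delta})F(\mathsf x)^\delta$, which also tends to $-\infty$. As $\epsilon$ is arbitrary, **(A3)** holds. ∎

The proof of Theorem 1.3 is complete.
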